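\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem}
\newtheorem*{cora}{Corollary A}
\newtheorem*{corb}{Corollary B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invariant continua of strongly dissipative H\'enon maps]
{Invariant continua and spectral decomposition\\
for strongly dissipative H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strongly dissipative H\'enon-like maps, with no assumption on the
critical orbits. We prove that such a map has only finitely many invariant
continua of each period, provided this is true of its periodic points, and
that each of these continua is locally maximal. The result applies to every
H\'enon map with small Jacobian. It follows that, as in the quadratic family,
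infinitely many non-trivial homoclinic classes or chain recurrence classes can
occur only through renormalizations of unbounded period, and that every
quasi-attractor is an attractor or is solenoidal.
\end{abstract}
\maketitle

\section{Introduction}

One of the first things to ask about a dynamical system is how its recurrent
set breaks into pieces. An Axiom A diffeomorphism has finitely many. A map of
the interval may have infinitely many, but they are organized by cycles of
periodic intervals \cite{Blo95,JonRan81}. For instance, a quadratic map has
infinitely many pieces only if it is infinitely renormalizable. In dimension
two the test case is the H\'enon family
\begin{equation}\label{henon}
f_{a,J}\colon (x,y)\mapsto (a-x^2+\sqrt J\,y,\ \pm\sqrt J\,x),\qquad 0<J\ll1.
\end{equation}
However small $J$ is, the unfolding of homoclinic tangencies produces
infinitely many sinks which accumulate on horseshoes \cite{New79}. The problem
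is to decide whether the organization by periods survives this. In other words,
can infinitely many pieces pile up at a single level of renormalization?

A second problem concerns attractors. Conley's theory \cite{Con78} provides
\emph{quasi-attractors}, which are chain recurrence classes obtained as
intersections of trapping regions. A quasi-attractor need not attract any of
its neighborhoods, because other classes may accumulate on it. In dimension at
least three this happens for locally generic maps \cite{BonLiYan13}. For
H\'enon maps one would like to know whether a quasi-attractor with finitely
many components can be accumulated in this way, for example by Newhouse sinks.

In this paper we show that the answer to both questions is no, for every $a$
and all small $J$. Both answers come from a theorem on invariant continua,
which take the place of periodic intervals.

We now fix the setting. Let $I$ be a compact interval, $R=I\times[-1,1]$,
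$L\geq2$ and $b>0$. We call a $C^2$ embedding $f=(f_1,f_2)\colon R\to R$
\emph{$(L,b)$-H\'enon-like} if:
\begin{itemize}
\item[(H1)] $\|Df\|\leq L$, $\|D^2f\|\leq L$ and $\dist(fR,\partial R)\geq 1/L$;
\item[(H2)] $|f_2|\leq b$ and $\|\partial_yf\|\leq b$;
\item[(H3)] $f$ has finitely many periodic points of each period.
\end{itemize}
Conditions (H1) and (H2), with $b$ as small as we please, hold for all
embeddings $C^2$-close to $(x,y)\mapsto(g(x),0)$, where $g$ is any $C^2$ map
of $I$ into its interior. Condition (H3) holds for Kupka--Smale maps and for
the maps \eqref{henon}. The latter are brought into this setting in the
Appendix.

A \emph{continuum} is a non-empty compact connected set. A compact invariant
set is \emph{locally maximal} if it contains every full orbit which stays in
some neighborhood of it. It is an \emph{attractor} if it is Lyapunov stable and
attracts one of its neighborhoods.

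\begin{theorema}
For any $L\geq2$ there exists $b_0>0$ such that the following holds for every
$(L,b)$-H\'enon-like map $f$ with $b<b_0$ and every $N\geq1$:
\begin{itemize}
\item[(a)] there are only finitely many continua $A$ with $f^NA=A$;
\item[(b)] each of them is locally maximal for $f^N$;
\item[(c)] if such an $A$ is not a point, then it is an attractor for $f^N$,
unless some $f^iA$ contains a periodic point and lies on one side of the strong
stable curve of this point, the other side being repelling.
\end{itemize}
\end{theorema}

The constant $b_0$ does not depend on $N$. The exception in (c), made precise
in Sect.\ref{ends}, is the boundary crisis of \cite{GreOttYor83}.

If $O$ is a periodic saddle orbit, then $\overline{W^u(O)}$ is a finite union
of continua which are permuted cyclically. By (b), every periodic orbit which
lies close enough to this set is contained in it. We call the number of
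components of $\overline{W^u(O)}$ the \emph{level} of $O$. It is in general
much smaller than the period of $O$, and plays the role of the period of
renormalization. In the next two statements $f$ is as in the theorem.

\begin{cora}
Assume $f$ is $C^\infty$. For each $N\geq1$, the saddle orbits of level $N$
which have a transverse homoclinic point fall into finitely many classes of the
homoclinic relation. Hence, either $f$ has finitely many non-trivial homoclinic
classes, or it has cycles of pairwise disjoint continua, of arbitrarily large
period, which contain horseshoes.
\end{cora}

For a chain recurrence class $\mathcal C$, let $W(\mathcal C)$ denote the set
of points which can be reached from $\mathcal C$ by pseudo-orbits with
arbitrarily small jumps. Thus $\mathcal C$ is a quasi-attractor if
$W(\mathcal C)=\mathcal C$. A \emph{trapping cycle of period $N$} is an open
set $U$ with $f\overline U\subset U$ which has $N$ components, permuted
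cyclically. We say $\mathcal C$ is \emph{solenoidal} if it lies in a decreasing
sequence of trapping cycles whose periods tend to infinity. In this case
$\mathcal C$ factors onto an adding machine.

\begin{corb}
If a chain recurrence class $\mathcal C$ is not solenoidal, then
$W(\mathcal C)$ is an attractor with finitely many components. For each
$N\geq1$ there are only finitely many such classes for which this number is
$N$. In particular, every quasi-attractor is an attractor or is solenoidal, and
if the periods of the trapping cycles of $f$ are bounded, then $f$ has finitely
many chain recurrence classes.
\end{corb}

We compare these statements with earlier work. For a set of parameters of
positive measure, the closure of the unstable manifold of a fixed point and its
basin are well understood \cite{BenCar91,BenVia01,MorVia93,WanYou01}. These
results rest on a control of the critical orbits. Crovisier \& Pujals
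\cite{CroPuj18} showed that, without such a control, stable manifolds which
cross the whole domain can replace the order structure of the interval. We use
this idea throughout. Crovisier, Pujals \& Tresser \cite{CroPujTre24} developed
it into a renormalization theory for maps with zero entropy. Buzzi, Crovisier
\& Sarig \cite{BuzCroSar22} proved that a $C^\infty$ surface diffeomorphism has
finitely many homoclinic classes with entropy above any positive bound. This
gives no information on classes of bounded level whose entropies tend to zero.

The closest result we know is a recent one of Crovisier \& Pujals
\cite{CroPuj26}. They ask for a finite decomposition of the dynamics under a
Misiurewicz condition, which says that the critical set is non-recurrent. Under
this condition they prove that a mildly and sufficiently dissipative map of the
disk has finitely many non-trivial homoclinic classes. Our theorem needs no
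condition on the critical set, the entropy or the Lyapunov exponents. On the
other hand, they need less dissipation and do not assume (H3), so neither result
contains the other. We make no claim for Jacobians of moderate size.

The main difficulty is that a continuum may have infinitely many folds, whose
orbits are completely unknown. We therefore never look at the folds. Instead we
follow the distance from an orbit to the continuum. This distance contracts
unless the orbit carries a long stable curve which misses the continuum, and
that can only happen at the leftmost or the rightmost end of the continuum. An
end which is not periodic is visited too rarely to matter. A periodic end does
matter, since a nearby continuum may stop short of it by a gap $\varepsilon$,
which is then expanded. We show that the dissipation forces
$\varepsilon=O(\varepsilon^{5/4})$, so that small gaps are in fact zero
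(Lemma \ref{nogap}).

The paper is organized as follows. In Sect.2 we construct stable curves and
introduce the ends of a continuum. In Sect.3 we study orbits which stay near a
continuum. In Sect.4 we deduce the theorem and the two corollaries. The
Appendix deals with the family \eqref{henon}.

\section{The dynamics}

This section collects the tools. In Sect.\ref{curves} we attach stable curves
to points with mild lower bounds on their derivatives. In Sect.\ref{local} we
recall the local dynamics at a periodic point. In Sect.\ref{ends} we use both
to describe the ends of an invariant continuum.

The constants are chosen as follows:
\begin{itemize}
\item $L$ is fixed, and $C$ denotes constants which depend only on $L$;
\item three constants serve as thresholds:
\[
\tau=L^{-10},\qquad \kappa=L^{-12},\qquad \Lambda=L^{14}.
\]
They are used for the contraction of distances, for the growth of derivatives,
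and for the range of linear approximations, respectively;
\item $b$ is small, depending only on $L$, and $\beta=\sqrt b$. In particular
$\beta\leq L^{-28}$ and $24b\leq L^{-14}$.
\end{itemize}

Let $K=\bigcap_{n\geq0}f^nR$. The map $f$ is a homeomorphism of $K$, and $K$
contains every compact invariant set. Since $R$ is convex, $f^n$ is
$L^n$-Lipschitz. The chain rule and (H1), (H2) give
\begin{equation}\label{basic}
\|D^2f^n\|\leq L^{2n}\quad\text{and}\quad|\det Df|\leq Lb.
\end{equation}

\subsection{Stable curves}\label{curves}
Let $S=I\times[-2b,2b]$. By a \emph{vertical curve} we mean a graph
$\{x=\gamma(y)\}\subset S$ of a $1$-Lipschitz function on $[-2b,2b]$. We use
the same letter for the curve and the function. A connected subset of $S$ which
misses a vertical curve lies entirely to its left or entirely to its right.

Let $e_1,e_2$ be the standard basis, and for $z\in K$ put $w_j=Df^j(z)e_1$. For
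$0\leq n\leq\infty$ we say $z$ is \emph{$n$-expanding} if
$\|w_j\|\geq\kappa^j$ for all integers $0\leq j\leq n$. The existence of stable
curves through such points goes back to \cite{BenCar91,MorVia93}. We include a
proof of the version we need.

\begin{prop}\label{stable}
Let $z\in K$ and $1\leq n\leq\infty$.
\begin{itemize}
\item[(a)] If $z$ is $n$-expanding, then there is a vertical curve
$\gamma_n(z)$ through $z$ such that $|f^j\xi-f^jz|\leq4b\beta^j$ for all
$\xi\in\gamma_n(z)$ and $0\leq j\leq n$.
\item[(b)] If $z$ is $\infty$-expanding, then $\gamma_\infty(z)$ contains every
$\xi\in S$ such that $|f^j\xi-f^jz|\leq20b\beta^j$ for all $j\geq0$.
\item[(c)] If $z$ is $(n-1)$-expanding but not $n$-expanding, then
$\|Df^n(z)\|\leq3\kappa^n$.
\end{itemize}
\end{prop}

We first solve a linear problem. Let $z$ be $n$-expanding. At $f^jz$ we use an
orthonormal frame whose first vector is $w_j/\|w_j\|$, and at $z$ the frame is
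$(e_1,e_2)$. Write $(p_j,q_j)$ for the components of a vector $\zeta_j$ in this
frame.

\begin{lemma}\label{linear}
Let $s\in\mathbb R$, and let $F_j$ be vectors with $\|F_j\|\leq\Phi b^j$. The
system
\[
\zeta_{j+1}=Df(f^jz)\zeta_j+F_j\quad(0\leq j<n),\qquad q_0=s,\qquad p_n=0
\]
has a unique solution, where for $n=\infty$ the last condition means
$p_j/\|w_j\|\to0$. With $M=|s|+\Phi/b$, it satisfies
\[
|p_0|\leq CbM\quad\text{and}\quad\|\zeta_j\|\leq(Cb)^jM\ \text{ for }j\geq1.
\]
\end{lemma}

\begin{proof}
In the chosen frames
$Df(f^jz)=\left(\begin{smallmatrix}a_j&c_j\\0&d_j\end{smallmatrix}\right)$,
where $a_j=\|w_{j+1}\|/\|w_j\|$, $|c_j|\leq L$, $|c_0|\leq b$ and
$|a_jd_j|\leq Lb$. Let $(F_j',F_j'')$ be the components of $F_j$. The solution
is
\[
q_j=s\prod_{0\leq l<j}d_l+\sum_{0\leq i<j}F_i''\prod_{i<l<j}d_l,\qquad
p_j=-\sum_{j\leq i<n}\frac{\|w_j\|}{\|w_{i+1}\|}(c_iq_i+F_i').
\]
Since $\kappa^j\leq\|w_j\|\leq L^j$, for $-1\leq i<j$ we have
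\[
\prod_{i<l<j}|d_l|\leq(Lb)^{j-1-i}\frac{\|w_{i+1}\|}{\|w_j\|}
\leq(L/\kappa)^jb^{j-1-i}.
\]
Hence $|q_j|\leq(2Lb/\kappa)^jM$. It follows that $|c_iq_i+F_i'|$ is at most
$bM$ for $i=0$, and at most $2L(2Lb/\kappa)^iM$ for $i\geq1$. Using
$\|w_j\|/\|w_{i+1}\|\leq L^j\kappa^{-i-1}$ and summing a geometric series, we
obtain the bounds on $p_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
For a sequence $\zeta=(\zeta_j)_{0\leq j\leq n}$ let
$\|\zeta\|=\sup_j\beta^{-j}\|\zeta_j\|$, and let $\mathbf e=(e_2,0,0,\ldots)$.
The solution in Lemma \ref{linear} satisfies
\begin{equation}\label{norm}
\|\zeta-s\mathbf e\|\leq C\beta(|s|+\Phi/b).
\end{equation}
Fix $|s|\leq3b$. For $\zeta$ in the ball $\|\zeta\|\leq20b$, let $T\zeta$ be
the solution with
\[
F_j=f(f^jz+\zeta_j)-f^{j+1}z-Df(f^jz)\zeta_j.
\]
This makes sense by (H1). As $\beta^2=b$, we may take $\Phi=L(20b)^2$, and
\eqref{norm} gives $\|T\zeta\|\leq4b$. For two sequences $\zeta,\zeta'$ in the
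ball, the difference of the forcing terms is admissible with
$\Phi=20Lb\|\zeta-\zeta'\|$. So $\|T\zeta-T\zeta'\|\leq C\beta\|\zeta-\zeta'\|$,
and $T$ has a unique fixed point $\zeta(s)$ in the ball. The points
$f^jz+\zeta_j(s)$ form an orbit of $f$, and $\zeta(0)=0$.

Applying \eqref{norm} to the difference of two fixed points gives
\[
\|\zeta(s)-\zeta(s')-(s-s')\mathbf e\|
\leq C\beta\left(|s-s'|+\|\zeta(s)-\zeta(s')\|\right).
\]
Hence $s\mapsto p_0(s)$ is $1$-Lipschitz. The second coordinate of $z$ lies in
$[-b,b]$, so the points $z+\zeta_0(s)$ which lie in $S$ form a vertical curve.
This proves (a). If $\xi$ is as in (b), then the sequence $f^j\xi-f^jz$ lies in
the ball, and it is fixed by $T$ because $\beta<\kappa$. This proves (b).

For (c), apply Lemma \ref{linear} with $n-1$ in place of $n$, with $s=1$ and
$\Phi=0$. We get a vector $e=p_0e_1+e_2$ with $|p_0|\leq1$. If $n=1$, then
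$e=e_2$ and $\|Df(z)e\|\leq b$. Otherwise $\|Df^n(z)e\|\leq L(Cb)^{n-1}$. In
both cases $\|Df^n(z)e\|\leq\kappa^n$. Since $\|w_n\|<\kappa^n$, we obtain
$\|Df^n(z)e_2\|\leq2\kappa^n$, and (c) follows.
\end{proof}

The next properties are immediate from Proposition \ref{stable}(a), (b).

\begin{cor}\label{unique}
\begin{itemize}
\item[(a)] Two curves $\gamma_\infty(z)$, $\gamma_\infty(z')$ which intersect
are equal.
\item[(b)] If $z$ and $f^mz$ are $\infty$-expanding, then
$f^m\gamma_\infty(z)\subset\gamma_\infty(f^mz)$.
\item[(c)] If $z_k$ is $n_k$-expanding, $z_k\to z$ and $n_k\to\infty$, then $z$
is $\infty$-expanding and $\gamma_{n_k}(z_k)\to\gamma_\infty(z)$ uniformly.
\end{itemize}
\end{cor}

\subsection{Periodic points}\label{local}
Let $Q$ be a fixed point of $f^m$, and assume that the eigenvalues of $Df^m(Q)$
satisfy $0<\mu<\min\{1,\lambda\}$. By \cite[Sect.5]{HirPugShu77}, a
neighborhood of $Q$ carries a continuous, locally invariant foliation by $C^1$
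curves, which are contracted by $f^m$ at a rate as close to $\mu$ as we like.
The leaf through $Q$ is the local strong stable manifold $W^{ss}_{\rm loc}(Q)$.

On the space of leaves, $f^m$ induces an increasing homeomorphism. A fixed leaf
close to $W^{ss}_{\rm loc}(Q)$ contains a fixed point of $f^m$. So by (H3) the
leaf $W^{ss}_{\rm loc}(Q)$ is isolated among fixed leaves, and on each side of
it the leaves move either toward it or away from it. Hence there are
arbitrarily small compact neighborhoods $V$ of $Q$, cut in two halves by
$W^{ss}_{\rm loc}(Q)$, such that each half is of one of the following kinds:
\begin{itemize}
\item \emph{attracting:} the half is mapped into itself by $f^m$, and
$f^{jm}\to Q$ uniformly on it;
\item \emph{repelling:} every point of the half which is not in
$W^{ss}_{\rm loc}(Q)$ leaves $V$ under $f^m$. Its first iterate outside $V$
belongs to a fixed compact set $D$ near $Q$, which lies on the same side of
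$W^{ss}_{\rm loc}(Q)$ and is disjoint from it.
\end{itemize}
Moreover, $Q$ is the only point whose full $f^m$-orbit stays in $V$.

By \eqref{basic}, a periodic point which is not a sink has eigenvalues as above
once its period is doubled. Therefore \emph{every fixed point of $f^N$ is
locally maximal for $f^N$.}

\subsection{Ends of a continuum}\label{ends}
Let $A$ be a continuum which is not a point, with $f^NA=A$. For
$i\in\mathbb Z/N$ put $A^i=f^iA$. We do not assume that these sets are disjoint.

An \emph{end of type $(i,+)$} is a curve $\gamma=\gamma_\infty(z)$, with
$z\in A^i$, such that no point of $A^i$ lies strictly to the left of $\gamma$.
Its \emph{outer side} is the part of $S$ strictly to the left of $\gamma$. Ends
of type $(i,-)$ and their outer sides are defined by exchanging left and right.

If $\gamma_\infty(z)$ and $\gamma_\infty(z')$ are ends of the same type, then
their difference is $\geq0$ at the height of one of the points $z$, $z'$ and
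$\leq0$ at the height of the other. By Corollary \ref{unique}(a) they are
equal. Thus there is at most one end of each of the $2N$ types. An end $\gamma$
is \emph{periodic} if $f^m\gamma\subset\gamma$ for some positive multiple $m$
of $N$. In this case we also call its type periodic.

\begin{lemma}\label{periodic}
Let $\gamma$ be a periodic end of type $(i,\pm)$. There are a multiple $m$ of
$N$ and a fixed point $Q\in\gamma\cap A^i$ of $f^m$, with eigenvalues as in
Sect.\ref{local}, such that:
\begin{itemize}
\item[(a)] $|f^j\xi-f^j\xi'|\leq8b\beta^j$ for all $\xi,\xi'\in\gamma$ and
$j\geq0$, and $A^i\not\subset\gamma$;
\item[(b)] $\gamma$ coincides with $W^{ss}_{\rm loc}(Q)$ near $Q$;
\item[(c)] there is a neighborhood $U$ of $\gamma\cap K$ in $S$ for which one
of the following holds:
\begin{itemize}
\item[(i)] $f^{jm}\to Q$ uniformly on the part of $U$ on the outer side;
\item[(ii)] every point of $U$ on the outer side has an $f^m$-iterate in a
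fixed compact set $D$ which is disjoint from $A^i$.
\end{itemize}
\end{itemize}
\end{lemma}

In case (ii) we say that the outer side is \emph{repelling}. The exception in
part (c) of the theorem is the existence of such an end.

\begin{proof}
Let $\gamma=\gamma_\infty(z)$ and $f^m\gamma\subset\gamma$. The inequality in
(a) follows from Proposition \ref{stable}(a). So the nested sets $f^{jm}\gamma$
shrink to a fixed point $Q$ of $f^m$, and $Q=\lim_j f^{jm}z\in A^i$. If
$A^i\subset\gamma$, then $A^i=f^{jm}A^i$ would be a point. This proves (a).

The orbit of $z$ tends to that of $Q$, and $\|Df^j(z)\|\geq\kappa^j$. Hence the
spectral radius of $Df^m(Q)$ is at least $\kappa^m$. By \eqref{basic} the other
eigenvalue has modulus at most $(Lb/\kappa)^m<\beta^m$. After doubling $m$,
Sect.\ref{local} applies. Points $\xi\in W^{ss}_{\rm loc}(Q)$ close to $Q$
satisfy $|f^j\xi-f^jQ|\leq b\beta^j$ for all $j$, and so they lie on $\gamma$
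by Proposition \ref{stable}(b). As $\gamma$ is a graph, this gives (b).

Take $V$ and $D$ as in Sect.\ref{local}, so small that they lie in $S$, in a
neighborhood of $Q$ where (b) holds. Some $f^{jm}$ maps $\gamma$ into the
interior of $V$, onto a subarc of $\gamma$. This map is an embedding, and it
preserves the two sides of $\gamma$ at $Q$. The set $\gamma\cap K$ is compact
and does not contain the endpoints of $\gamma$. Hence it has a neighborhood $U$
whose part on the outer side is mapped by $f^{jm}$ into the part of $V$ on the
outer side. If this half of $V$ is attracting we get (i), and if it is
repelling we get (ii).
\end{proof}

\section{Orbits near a continuum}

In this section we show that a continuum absorbs the orbits which stay near it,
in a way that is uniform under Hausdorff convergence. The precise statement is
in Sect.\ref{statement}. In Sect.\ref{exposed} we locate the points at which
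the distance to a continuum fails to contract. In Sect.\ref{gaps} we deal with
periodic ends, and in Sect.\ref{pfprop} we finish the proof.

\subsection{Absorption}\label{statement}
Let $A_k$ be continua with $f^NA_k=A_k$ which converge in the Hausdorff metric
to a set $A$. Then $A$ is a continuum and $f^NA=A$. We assume that $A$ is not a
point. Put $A_k^i=f^iA_k$, and let $\delta_k\to0$ be any positive numbers such
that the Hausdorff distance between $A^i_k$ and $A^i$ is at most $\delta_k$ for
every $i$. Throughout this section, ends are those of $A$.

\begin{prop}\label{absorb}
The following holds for all large $k$. If $z\in K$ and
\begin{equation}\label{near}
\dist(f^tz,A^t)\leq\delta_k
\end{equation}
for every $t\in\mathbb Z$, then $z\in A_k$. If no periodic end has a repelling
outer side, then it suffices to assume \eqref{near} for $t\leq0$.
\end{prop}

From now on each point $z\in K$ carries an index $i\in\mathbb Z/N$, and $f^nz$
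carries the index $i+n$. For a given $k$ we put
\[
\rho(z)=\dist(z,A_k^i),\qquad\text{so that}\qquad\rho(fz)\leq L\rho(z).
\]
We say $z$ is \emph{near} if $\dist(z,A^i)\leq\delta_k$. In this case
$\rho(z)\leq2\delta_k$.

\subsection{Exposed points}\label{exposed}
For a near point $z$ with $\rho(z)>0$, define the integer $n(z)$ by
\[
\Lambda^{-n(z)-1}<\rho(z)\leq\Lambda^{-n(z)}.
\]
Note that $n(z)\to\infty$ uniformly as $k\to\infty$. We say $z$ is
\emph{exposed} if
\[
\rho(f^nz)>\tau^n\rho(z)\quad\text{for every }1\leq n\leq n(z).
\]
In particular, an exposed point satisfies
\begin{equation}\label{lower}
\rho(f^{n}z)>L^{-24n-14}\quad\text{for }n=n(z).
\end{equation}

\begin{lemma}\label{miss}
An exposed point $z$ with index $i$ is $n(z)$-expanding, and $\gamma_{n(z)}(z)$
is disjoint from $A_k^i$.
\end{lemma}

\begin{proof}
Suppose $z$ is not $n(z)$-expanding, and let $n\leq n(z)$ be minimal such that
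$z$ is not $n$-expanding. Take $z'\in A_k^i$ with $|z-z'|=\rho(z)$. Proposition
\ref{stable}(c), \eqref{basic} and $\rho(z)\leq\Lambda^{-n}$ give
\[
\rho(f^nz)\leq|f^nz-f^nz'|\leq\left(3\kappa^n+L^{2n}\rho(z)\right)\rho(z)
\leq4\kappa^n\rho(z)\leq\tau^n\rho(z),
\]
which is a contradiction. Now let $n=n(z)$. If $\gamma_n(z)$ meets $A_k^i$,
then $\rho(f^nz)\leq4b\beta^n$, and this contradicts \eqref{lower}.
\end{proof}

Since $A_k^i$ is connected, it lies on one side of $\gamma_{n(z)}(z)$. We say
the exposed point $z$ has \emph{type} $(i,+)$ if $A_k^i$ lies to the right of
this curve, and type $(i,-)$ if it lies to the left.

\begin{lemma}\label{types}
The following holds for all large $k$.
\begin{itemize}
\item[(a)] If there is an exposed point of some type, then there is an end
$\gamma$ of this type. The distance from such points to $\gamma\cap K$ tends to
$0$ uniformly as $k\to\infty$.
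\item[(b)] If $z$ and $f^mz$ are exposed points of the same type and
$0<m\leq8N$, then this type is periodic.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that, along a subsequence, $z_k$ are exposed points of type $(i,+)$ and
$z_k\to z$. Then $z\in A^i$. By Corollary \ref{unique}(c), the curves
$\gamma_{n(z_k)}(z_k)$ converge to $\gamma_\infty(z)$. As $A_k^i$ lies to their
right, $\gamma_\infty(z)$ is the end of type $(i,+)$. The other sign is
symmetric, and (a) follows by compactness.

If in addition the points $f^mz_k$ are exposed and of the same type, for a
fixed $m$, then $N$ divides $m$ and $\gamma_\infty(f^mz)$ is the same end. By
Corollary \ref{unique}(b) this end is periodic. There are finitely many types
and values of $m$, so (b) follows.
\end{proof}

The next lemma says that only periodic ends can stop $\rho$ from decaying.

\begin{lemma}\label{decay}
For all large $k$, if $z,fz,\ldots,f^Tz$ are near and none of them is an
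exposed point of periodic type, then $\rho(f^Tz)\leq\tau^{T/4-2N}$.
\end{lemma}

\begin{proof}
Write $\rho_t=\rho(f^tz)$. We may assume $\rho_T>0$, and then $\rho_t>0$ for
all $t\leq T$. Define times $0=t_0<t_1<\cdots$ as follows, as long as
$t_j\leq T$. If $f^{t_j}z$ is exposed, put $t_{j+1}=t_j+1$. Otherwise choose
$1\leq n\leq n(f^{t_j}z)$ with $\rho_{t_j+n}\leq\tau^n\rho_{t_j}$, and put
$t_{j+1}=t_j+n$.

Let $t_j\leq T<t_{j+1}$, and let $e$ be the number of exposed points among
$z,\ldots,f^{t_j-1}z$. By Lemma \ref{types}(b), each of the $2N$ types occurs
at most once in any $8N$ consecutive times. Hence $e\leq t_j/4+2N$. Since
$L\leq\tau^{-1}$ and $\rho_0\leq1$,
\[
\rho_{t_j}\leq L^e\tau^{t_j-e}\leq\tau^{t_j-2e}\leq\tau^{t_j/2-4N}.
\]
Put $r=T-t_j$. We have $r\leq n(f^{t_j}z)$, that is,
$\rho_{t_j}\leq\Lambda^{-r}$. Therefore
\[
\rho_T\leq L^r\rho_{t_j}\leq L^r\Lambda^{-r/2}\rho_{t_j}^{1/2}
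\leq\tau^{r/4}\tau^{t_j/4-2N}.\qedhere
\]
\end{proof}

\subsection{Gaps at periodic ends}\label{gaps}
Let $\gamma$ be a periodic end of type $(i,+)$. Define its \emph{gap} by
\[
\varepsilon_k(\gamma)=\max\Big\{0,\ \min_{(x,y)\in A_k^i}(x-\gamma(y))\Big\},
\]
and symmetrically for type $(i,-)$. Let $\varepsilon_k$ be the largest gap over
all periodic ends, and $\varepsilon_k=0$ if there is no periodic end. Since
$\gamma$ meets $A^i$, we have $\varepsilon_k\to0$.

By Lemma \ref{periodic}(a), for large $k$ the continuum $A_k^i$ has points
strictly to the right of $\gamma$. If $\varepsilon_k(\gamma)=0$, it therefore
meets $\gamma$. So in all cases there is a point
\begin{equation}\label{tip}
(x,y)\in A_k^i\quad\text{with}\quad0\leq x-\gamma(y)\leq\varepsilon_k.
\end{equation}
When $\varepsilon_k>0$, define the integer $\ell_k$ by
$L^{-28(\ell_k+1)}<\varepsilon_k\leq L^{-28\ell_k}$.

We first show that an exposed point which sits in a gap is bound to the
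periodic orbit for $\ell_k$ iterates.

\begin{lemma}\label{bound}
The following holds for all large $k$. Let $z$ be an exposed point of periodic
type, let $\gamma$ be the end of this type, and $Q$ its periodic point. If $z$
is not on the outer side of $\gamma$, then $\varepsilon_k>0$ and
\[
|f^jz-f^jQ|\leq\beta^j+\varepsilon_k^{27/28}\quad\text{for }0\leq j\leq\ell_k.
\]
In particular $|f^{\ell_k}z-f^{\ell_k}Q|\leq\varepsilon_k^{1/2}$.
\end{lemma}

\begin{proof}
Say the type is $(i,+)$, and put $n=n(z)$. Let $\omega\in A_k^i$ be the point
in \eqref{tip}, and $\omega'\in\gamma$ the point at the same height. The
function $\gamma_n(z)-\gamma$ is $\geq0$ at the height of $z$. It is
$<\varepsilon_k$ at the height of $\omega$, because $\omega$ lies strictly to
the right of $\gamma_n(z)$. Hence there are $\xi\in\gamma_n(z)$ and
$\xi'\in\gamma$ with $|\xi-\xi'|\leq\varepsilon_k$.

Compare the $n$-th iterates of $z,\xi,\xi',\omega',\omega$, in this order. By
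Proposition \ref{stable}(a) and Lemma \ref{periodic}(a),
\[
\rho(f^nz)\leq12b\beta^n+2L^n\varepsilon_k
\leq\tfrac12L^{-24n-14}+2L^n\varepsilon_k.
\]
Together with \eqref{lower} this gives $\varepsilon_k>L^{-25n-16}$. For large
$k$ we have $n\geq6$, and so $\varepsilon_k>L^{-28n}$. Thus $\varepsilon_k>0$
and $n>\ell_k$.

For $j\leq\ell_k$ we now compare the $j$-th iterates of $z,\xi,\xi',Q$, and get
\[
|f^jz-f^jQ|\leq12b\beta^j+L^j\varepsilon_k\leq\beta^j+\varepsilon_k^{27/28}.
\]
The last assertion follows from
$\beta^{\ell_k}\leq L^{-28\ell_k}<L^{28}\varepsilon_k$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{nogap}
$\varepsilon_k=0$ for all large $k$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence, there is a fixed periodic end
$\gamma$, of type $(i,\pm)$, with $\varepsilon_k=\varepsilon_k(\gamma)>0$ for
all $k$. Let $Q$ and $m$ be as in Lemma \ref{periodic}. Then $A_k^i$ is
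disjoint from $\gamma$. In particular $Q\notin A_k^i$, and no point of $A_k^i$
converges to $Q$ under $f^m$.
\medskip

\noindent{\it Step 1: there is a point $z^*\in A^i\cap\gamma$ different from
$Q$.} Let $V$ be a small neighborhood of $Q$ as in Sect.\ref{local}. Since
$Q\in A^i$, there are points $Q_k\in A_k^i$ with $Q_k\to Q$. The backward
$f^m$-orbit of $Q_k$ leaves $V$, for otherwise it would accumulate on $Q$. Let
$z_k^*=f^{-mj_k}Q_k$ be its last point before it first leaves $V$. Then
$j_k\to\infty$.

Passing to a further subsequence, let $z_k^*\to z^*\in A^i$. The forward
$f^m$-orbit of $z^*$ stays in $V$, while $f^{-m}z^*$ is not in the interior of
$V$. So $z^*\neq Q$. If $z^*\notin\gamma$, then $z^*$ lies in an attracting
half of $V$, and all points close to $z^*$ converge to $Q$. This is impossible
for $z_k^*$. Hence $z^*\in\gamma$.

Give $z^*$ the index $i$, and put $z_t=f^tz^*$. As $\gamma$ is $1$-Lipschitz,
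\begin{equation}\label{big}
\rho(z_0)\geq\varepsilon_k/2.
\end{equation}
All the $z_t$ are near, and none of them is on the outer side of an end with
its index, because $z_t\in A^{i+t}$.
\medskip

\noindent{\it Step 2: the recent past of $z^*$ has no exposed point of periodic
type.} Let $\mathcal Q$ be the union of the orbits of the periodic points of
all periodic ends. This is a finite invariant set. The point $z^*$ is not
periodic, so $d=\dist(z^*,\mathcal Q)>0$. Fix $t_*\geq1$ with
$\beta^{t_*}<d/2$. Both $d$ and $t_*$ are independent of $k$.

Let $T_k\in[0,\infty]$ be the least $T\geq0$ such that
$\dist(z_{-T},\mathcal Q)\leq\varepsilon_k^{1/2}$, with $T_k=\infty$ if there
is none. If $T_k$ is finite, then $d\leq L^{T_k}\varepsilon_k^{1/2}$. So in all
cases
\begin{equation}\label{long}
L^{-T_k}\leq\varepsilon_k^{1/2}/d,
\end{equation}
and $T_k>t_*$ for large $k$.

Suppose that $z_{-t}$ is exposed and of periodic type, for some
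$t_*\leq t\leq T_k$. We apply Lemma \ref{bound} to it. If $t\leq\ell_k$, then
taking $j=t$ gives $d\leq\beta^{t_*}+\varepsilon_k^{27/28}$, which is false for
large $k$. If $t>\ell_k$, then $z_{-t+\ell_k}$ is within $\varepsilon_k^{1/2}$
of $\mathcal Q$. Since $0<t-\ell_k<T_k$, this contradicts the definition of
$T_k$. Hence there is no such $t$.
\medskip

\noindent{\it Step 3: conclusion.} By Step 2, Lemma \ref{decay} applies to
$z_{-T},\ldots,z_{-t_*}$ for every finite $T\in[t_*,T_k]$. Take $T=T_k$, or let
$T\to\infty$ if $T_k=\infty$. Using $\tau=L^{-10}$ and \eqref{long} we obtain
\[
\rho(z_0)\leq L^{t_*}\tau^{(T_k-t_*)/4-2N}\leq C_*\,\varepsilon_k^{5/4},
\]
where $C_*$ does not depend on $k$. For large $k$ this contradicts \eqref{big}.
\end{proof}

\subsection{Proof of Proposition \ref{absorb}}\label{pfprop}
Let $k$ be large, let $z$ be as in the proposition, with index $0$, and put
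$z_t=f^tz$. We claim that only finitely many of the points $z_t$, $t\leq0$, are
exposed points of periodic type.

Fix a periodic end $\gamma$, of type $(i,\pm)$, and let $Q,m,U$ be as in Lemma
\ref{periodic}. By Lemmas \ref{bound} and \ref{nogap}, every exposed point of
this type is on the outer side of $\gamma$. By Lemma \ref{types}(a) it belongs
to $U$.

Suppose first that the outer side is repelling. Then \eqref{near} is assumed
for all $t\in\mathbb Z$. An exposed point $z_t$ of this type would have an
$f^m$-iterate in $D$, and this iterate has index $i$. This contradicts
\eqref{near} as soon as $\delta_k<\dist(D,A^i)$.

Otherwise, alternative (i) of Lemma \ref{periodic}(c) holds. Suppose $z_t$ is
exposed and of this type for infinitely many $t\leq0$. We may assume that these
times are congruent modulo $m$. If $t'<t$ are two of them, then
$z_t=f^{t-t'}z_{t'}$. Letting $t'\to-\infty$ we get $z_t=Q$. But $Q\in\gamma$
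is not on the outer side. This proves the claim.

Hence there is $t\leq0$ such that Lemma \ref{decay} applies to
$z_{t-T},\ldots,z_t$ for every $T$. Letting $T\to\infty$ gives $\rho(z_t)=0$,
and so $z\in A_k$. \qed

\section{Proof of the theorem}

In Sect.\ref{pfthm} we derive the theorem from Proposition \ref{absorb}. The
corollaries are proved in Sect.\ref{pfA} and Sect.\ref{pfB}.

\subsection{Finiteness and local maximality}\label{pfthm}
\begin{proof}[Proof of the theorem]
We begin with (b). Let $A$ be a continuum with $f^NA=A$. If $A$ is a point, see
Sect.\ref{local}. Otherwise apply Proposition \ref{absorb} with $A_k=A$ and
$\delta_k=1/k$, and fix a large $k$. A point whose full $f^N$-orbit stays
within $L^{-N}\delta_k$ of $A$ belongs to $K$ and satisfies \eqref{near} for
all $t$. Hence it belongs to $A$.

For (a), suppose there are infinitely many distinct continua $A_k$ with
$f^NA_k=A_k$. The space of subcontinua of $K$ is compact, so we may assume that
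they converge to a continuum $A$. By (b), $A_k\subset A$ for large $k$. If $A$
is a point, this means $A_k=A$. If not, then every point of $A$ satisfies
\eqref{near}, and Proposition \ref{absorb} gives $A\subset A_k$ for large $k$.
In both cases $A_k=A$ for all large $k$, which is a contradiction.

For (c), assume that no periodic end has a repelling outer side. By the last
sentence of Proposition \ref{absorb}, for every small compact neighborhood $V$
of $A$, any point whose backward $f^N$-orbit stays in $V$ belongs to $A$.
Suppose $A$ is not Lyapunov stable for $f^N$. Then for some such $V$ there are
points $x_j$ approaching $A$ whose $f^N$-orbits leave $V$ for the first time at
times $n_j\to\infty$. Let $x$ be a limit point of $f^{N(n_j-1)}x_j$. The
backward $f^N$-orbit of $x$ stays in $V$, so $x\in A$. But $f^Nx$ is not in the
interior of $V$, a contradiction. Hence $A$ is Lyapunov stable. By (b), the
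$\omega$-limit set of any point close to $A$ is then contained in $A$.
\end{proof}

\subsection{Homoclinic classes}\label{pfA}
We use the dynamical Sard theorem of \cite[Sect.4]{BuzCroSar22}, in the
following form. For a horseshoe of a $C^\infty$ surface diffeomorphism and a
$C^\infty$ curve, the local stable leaves to which the curve is tangent form a
set of zero transverse Hausdorff dimension. Every non-empty open set of leaves
has positive transverse dimension. So a curve which meets all leaves of such an
open set meets one of them transversely. The rectangle argument below is also
taken from \cite{BuzCroSar22}.

\begin{proof}[Proof of Corollary A]
If $O$ has level $N$, then each component of $\overline{W^u(O)}$ is a continuum
invariant under $f^N$, and it determines $\overline{W^u(O)}$. By the theorem
there are finitely many possibilities for this closure. It remains to show that
two distinct saddle orbits $O$, $O'$ with transverse homoclinic points are
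homoclinically related if $\overline{W^u(O)}=\overline{W^u(O')}$.

Let $H$ be a transitive horseshoe containing $O'$. Choose $z\in H\setminus O$
which is accumulated by $H$ from both sides, along both its local stable and
its local unstable manifold. There is a small closed rectangle $\Delta$,
disjoint from $O$, which contains $z$ in its interior and is bounded by two
arcs of $W^s(O')$ and two arcs of $W^u(O')$.

Since $z\in\overline{W^u(O')}=\overline{W^u(O)}$, the set $W^u(O)$ has points
arbitrarily close to $z$. Each curve of $W^u(O)$ starts outside $\Delta$, and
cannot meet the unstable sides of $\Delta$. So $W^u(O)$ contains an arc in
$\Delta$ which joins a point close to $z$ to a stable side of $\Delta$. This
arc meets all leaves of a non-empty open set of local stable leaves of $H$,
hence one of them transversely. The leaves contained in $W^s(O')$ are dense.
Therefore $W^u(O)$ meets $W^s(O')$ transversely. Exchanging $O$ and $O'$
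completes the proof of the first statement.

If there are infinitely many non-trivial homoclinic classes, then the levels
are unbounded, and the sets $\overline{W^u(O)}$ are the required cycles.
\end{proof}

\subsection{Chain recurrence classes}\label{pfB}
The description of the components of $W(\mathcal C)$ which follows is in the
spirit of \cite{HirHur97}.

\begin{proof}[Proof of Corollary B]
Fix $z\in\mathcal C$. For $0<\varepsilon<1/L$ let $U_\varepsilon$ be the set of
endpoints $x_n$, $n\geq1$, of sequences $z=x_0,\ldots,x_n$ with
$|fx_j-x_{j+1}|<\varepsilon$ for all $j$. This is an open set which contains
$\mathcal C$. We have $f\overline{U_\varepsilon}\subset U_\varepsilon$, and
$\overline{U_{\varepsilon'}}\subset U_\varepsilon$ for
$\varepsilon'<\varepsilon$. The set
$W(\mathcal C)=\bigcap_\varepsilon U_\varepsilon$ is compact and invariant.

Along any sequence as above, the ball of radius $\varepsilon$ about $fx_j$ is
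contained in $U_\varepsilon$. So $x_{j+1}$ and $fx_j$ lie in the same component
of $U_\varepsilon$. Since $z$ is chain recurrent, it follows that
$U_\varepsilon$ is a trapping cycle. Its period $N_\varepsilon$ does not
decrease as $\varepsilon$ decreases.

If $\mathcal C$ is not solenoidal, then $N_\varepsilon$ equals a constant $N$
for all small $\varepsilon$. In this case $W(\mathcal C)$ is the disjoint union
of $N$ continua, which are permuted cyclically. By part (b) of the theorem it
is locally maximal. Therefore
$W(\mathcal C)=\bigcap_{n\geq0}f^n\overline{U_\varepsilon}$ for small
$\varepsilon$, and $W(\mathcal C)$ is an attractor.

By part (a), there are finitely many possibilities for $W(\mathcal C)$ for each
$N$. If $W(\mathcal C)=W(\mathcal C')$, then each of the two classes can be
reached from the other, and so $\mathcal C=\mathcal C'$. The remaining
assertions follow at once.
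\end{proof}

\section*{Appendix: the H\'enon family}
We show that the theorem holds for $f_{a,J}$, for every $a\in\mathbb R$ and
every $J$ smaller than a constant independent of $a$.

By \cite{DevNit79}, for small $J$ the set of bounded orbits is empty if $a<-3$,
and is a hyperbolic horseshoe if $a>3$. In these cases every periodic continuum
is a hyperbolic periodic point, and there is nothing to prove.

Let $|a|\leq3$. Along an orbit we have $x_{n+1}=a-x_n^2\pm Jx_{n-1}$. So on a
bounded orbit $X=\sup|x_n|$ satisfies $X^2\leq3+(1+J)X$, and thus $X<3$. Fix an
even $C^\infty$ function $\phi$, non-decreasing on $[0,\infty)$, with
$\phi(x)=x^2$ for $|x|\leq4$ and $\phi(x)=20$ for $|x|\geq5$. On
$R=[-30,30]\times[-1,1]$ define
\[
f(x,y)=(a-\phi(x)+\sqrt J\,y,\ \pm\sqrt J\,x).
\]
This is an embedding which satisfies (H1) and (H2), with $b=30\sqrt J$ and with
$L$ independent of $a$ and $J$. Points with $|x|\geq4$ are mapped into the
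forward invariant region $\{x\leq-12\}$, where $f$ is an affine contraction.
Hence, apart from one fixed sink, the periodic points of $f$ are those of
$f_{a,J}$. These are finite in number for each period \cite{FriMil89}, so (H3)
holds. The maps $f$ and $f_{a,J}$ agree on a neighborhood of the bounded orbits
of $f_{a,J}$, and the theorem for $f_{a,J}$ follows.

The corollaries apply to $f$, for which escape to infinity is replaced by
convergence to the added sink. A saddle orbit of $f_{a,J}$ with an unbounded
unstable manifold has level $1$ for $f$, since the closure of the unstable
manifold of each of its points contains this sink. In particular, only finitely
many non-trivial homoclinic classes of $f_{a,J}$ have unbounded unstable
manifolds.

\end{document}
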